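# A First-Moment Approach to the Local Lemma Bounds on the Stopping Redundancy Hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hehn, Milenkovic, Laendner and Huber derived an existence bound and a high-probability bound for the $\ell$-th stopping redundancy of a binary linear code from the Lovász Local Lemma. We show that the independence hypothesis of that lemma fails in their setting, and we replace it by linearity of expectation. The high-probability bound is recovered in full. The existence bound is recovered for all codes when $\ell\le 6$, and for larger $\ell$ unless the length is exponential in $\ell$ and the redundancy is small. **In that remaining range we neither prove nor refute the existence bound.** We prove it there with one term enlarged, and we show that for long BCH codes almost no matrix with the stated number of rows has the required stopping distance.

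## I. Introduction

Iterative decoding on the binary erasure channel fails exactly when the erased positions contain a stopping set of the parity-check matrix [2]. Redundant rows remove stopping sets at the price of a larger decoder. Schwartz and Vardy [3] asked how many rows are needed to remove all stopping sets smaller than the minimum distance. Hehn, Milenkovic, Laendner and Huber [1] considered the number $\rho_\ell(\mathcal C)$ of rows needed to remove those smaller than a given $\ell$.

We take the main theorem of [1] to be its Theorem III.8. For a binary $[n,k,d]$ code and $2\le\ell\le\lfloor (d+1)/2\rfloor$, it asserts that $\rho_\ell(\mathcal C)\le m$ for every integer

$$
m\ \ge\ \frac{1+\ln\sum_{j=1}^{\ell-1}\left(\binom nj-\binom{n-j}{j}\right)}{-\ln\left(1-\frac{\ell-1}{2^{\ell-1}}\right)}+n-k-\ell+1. \tag{1}
$$

Theorem III.9 of [1] is a high-probability companion. Both are derived from the Local Lemma.

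The closest other work uses first moments. Han and Siegel [4] applied the union bound to random dual codewords. Han, Siegel and Vardy [5] also corrected the random matrix with extra rows and estimated its expected rank. Their method is presented and refined in [6], [7]. These bounds count all small sets of coordinates, whereas (1) counts only those that meet a fixed set. For fixed $\ell$ the second count is smaller by a factor of order $n$, so (1) is not an immediate consequence of them.

This paper makes three contributions. First, we deduce the high-probability bound, and the existence bound in the range described in the abstract, from one expectation each. The sampling arguments are simplified forms of those in [4], [5]; what we add is the deduction of (1). Second, we show that the use of the Local Lemma in [1] is invalid, which to our knowledge has not been noted before. Third, we show why random sampling stops short of (1) in the remaining range. We therefore do not obtain Theorem III.8 at full strength, and we know of no valid proof that does.

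Section II fixes the notation, and Section III proves the upper bounds. Section IV examines the Local Lemma argument and the remaining range. Section V concludes, and two calculations are placed in the appendices.

## II. Definitions and Terminology

Throughout, $\mathcal C$ is a binary linear $[n,k,d]$ code with dual $\mathcal C^\perp$, and $2\le\ell\le d$.

**Definition 2.1.** A binary word *resolves* a set $I$ of coordinates if it has exactly one 1 in $I$. A nonempty set that no row of a matrix resolves is a *stopping set* of that matrix. The *stopping distance* is the smallest size of a stopping set.

**Definition 2.2.** A *parity-check matrix* of $\mathcal C$ is a matrix whose rows span $\mathcal C^\perp$; the rows may be dependent. The *$\ell$-th stopping redundancy* $\rho_\ell(\mathcal C)$ is the least number of rows in a parity-check matrix with stopping distance at least $\ell$.

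We write

$$
r=n-k,\qquad t=\ell-1,\qquad p=t2^{-t},\qquad q=1-p,\qquad \lambda=-\ln q,
$$

$$
N=\sum_{j=1}^t\binom nj,\qquad D_j=\binom nj-\binom{n-j}{j},\qquad D=\sum_{j=1}^tD_j .
$$

Thus (1) reads $m\ge(1+\ln D)/\lambda+r-t$. Note that $p\le\lambda\le p/q$ and $\lambda\le\ln2$.

A *random matrix* is one whose rows are independent and uniform in $\mathcal C^\perp$. The next fact is standard, and is the basis of [4].

**Lemma 2.3.** *If $|I|<d$, the restriction of a uniform word of $\mathcal C^\perp$ to $I$ is uniform on $\mathbb F_2^I$. Consequently, a random matrix with $M$ rows has on average at most $Nq^M$ stopping sets of size at most $t$.*

*Proof.* Restriction to $I$ is linear. It is onto, because a nonzero vector orthogonal to its image would be a codeword of $\mathcal C$ of weight less than $d$. A set of size $j\le t$ is therefore resolved by a given row with probability $j2^{-j}\ge p$. It is a stopping set with probability at most $q^M$, and there are $N$ such sets. ∎

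## III. Upper Bounds on the Stopping Redundancy Hierarchy

### A. The High-Probability Bound

The following is the argument of Han and Siegel [4, Theorem 3], with a prescribed failure probability.

**Theorem 3.1.** *Let $0<\epsilon<1$ and $m\ge\ln(N/\epsilon)/\lambda$. With probability at least $1-\epsilon$, a random matrix with $m$ rows has stopping distance at least $\ell$. In that case, at most $r-t$ further rows make it a parity-check matrix.*

*Proof.* By Lemma 2.3, the failure probability is at most $Nq^m\le\epsilon$. The support of a linear dependence among columns is a stopping set. Hence, if there is no stopping set of size at most $t$, any $t$ columns are independent and the rank is at least $t$. ∎

Theorem III.9 of [1] draws the same conclusion from $\ell\le\lfloor(d+1)/2\rfloor$ and

$$
m\ \ge\ \frac{\ln(N/\epsilon)-(D-t)\ln(1-\epsilon/N)}{\lambda}.
$$

Each $D_j$ is at least one, so $D\ge t$ and this hypothesis is stronger than ours. Theorem 3.1 thus contains that theorem.

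### B. The Existence Bound

In [1], the $r-t$ extra rows in (1) serve only to restore the rank, and the summand $1$ comes from the Local Lemma. We use the former as additional random rows and the latter to pay for corrections. The tool is the alteration method [8], in a simplified form of the argument of [5] (see [6, Theorem 1]).

**Lemma 3.2.** *For every integer $M\ge0$,*

$$
\rho_\ell(\mathcal C)\ \le\ M+\left\lfloor Nq^M+(2^r-1)2^{-M}\right\rfloor .
$$

*Proof.* Take a random matrix with $M$ rows. Let $U$ be its number of stopping sets of size at most $t$, and let $r-\Delta$ be its rank.

Exactly $2^\Delta-1\ge\Delta$ hyperplanes of $\mathcal C^\perp$ contain all the rows, and each of the $2^r-1$ hyperplanes does so with probability $2^{-M}$. Together with Lemma 2.3, this gives

$$
\mathbb E[U+\Delta]\le Nq^M+(2^r-1)2^{-M}.
$$

Fix an outcome in which the integer $U+\Delta$ is at most its mean. Append one resolving dual word for each of the $U$ sets; such words exist by Lemma 2.3. Then append at most $\Delta$ words to complete the rank. ∎

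**Theorem 3.3.** *Let $\ell\le\lfloor(d+1)/2\rfloor$, let $m$ satisfy (1), and put $c=\lceil1/\lambda\rceil-1\ge1$. If $g\ge0$ is an integer with*

$$
Nq^{\,r-t+g}\le cD, \tag{2}
$$

*then $\rho_\ell(\mathcal C)\le m+g$.*

*Proof.* Put $M=m+g-c$. Since $c<1/\lambda$, condition (1) gives

$$
M>\frac{\ln D}{\lambda}+r-t+g. \tag{3}
$$

As $n\ge 2t+1$, we have $D\ge D_t\ge\binom{n-1}{t-1}\ge2^{t-1}$. With $\lambda\le\ln2$, inequality (3) yields $M\ge r$, so $(2^r-1)2^{-M}<1$.

By (3) and (2), we also have $Nq^M\le Nq^{r-t+g}/D\le c$. Lemma 3.2 now gives $\rho_\ell(\mathcal C)\le M+c=m+g$. ∎

The case $g=0$ is the conclusion of Theorem III.8 of [1]. A matrix with exactly $m$ rows is obtained by repeating rows if necessary. The next result replaces (2) by explicit conditions and is proved in Appendix A.

**Corollary 3.4.** *Let $\ell\le\lfloor(d+1)/2\rfloor$. Then $\rho_\ell(\mathcal C)\le m$ for every $m$ satisfying (1), provided that at least one of the following holds:*

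- *(a) $\ell\le6$;*
- *(b) $n\le t2^t-4t^2$;*
- *(c) $r\ge t+(2^t/t)\ln n$.*

*Without any of these conditions,*

$$
\rho_\ell(\mathcal C)\ \le\ \left\lceil\frac{1+\ln D}{\lambda}\right\rceil+\max\left\{r-t,\ \left\lceil\frac{\ln n}{\lambda}\right\rceil\right\}. \tag{4}
$$

Case (a) covers the Golay, BCH and quadratic residue codes tabulated in [1], and the values of (1) quoted in [6].

If (b) and (c) both fail, then $t2^t=O(n)$, so $2^t/t=O(n/\ln^2n)$ and $r=O(n/\ln n)$. Hence (1) is valid for all sufficiently long codes whose rate is bounded away from one. For fixed $t\ge2$ and $n\to\infty$, the right side of (4) exceeds that of (1) by a factor of at most $t/(t-1)+o(1)$.

**Example 3.1.** For the $[24,12,8]$ Golay code and $\ell=4$, we have $q=5/8$, $N=2324$ and $D=740$. Condition (1) gives $\rho_4\le26$. Lemma 3.2 with $M=17$ gives $\rho_4\le17$, since $2324(5/8)^{17}+2^{-5}<0.82$.

## IV. Case Study: Hamming and BCH Codes

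Let $\mathcal B_s$ be the narrow-sense binary BCH code of length $n=2^s-1$ and designed distance $2t+1$. We use two facts from [9, Ch. 9]:

- The code $\mathcal B_s$ has $d\ge2t+1$ and $r\le ts$.
- For fixed $t$ and large $s$, every nonzero word of $\mathcal B_s^\perp$ has weight within $(t-1)2^{s/2}$ of $2^{s-1}$ (the Carlitz–Uchiyama bound).

### A. The Independence Hypothesis

Let $E_I$ be the event that $I$ is a stopping set of a random matrix. When $2t<d$, the events of two disjoint $t$-sets are independent, and the proof in [1] rests on this fact. The Local Lemma needs more: $E_I$ must be independent of the *joint* outcome of the events for all sets disjoint from $I$. This can fail for every $t$.

**Example 4.1.** Take $\mathcal B_s$ with $s$ large, and fix a $t$-set $I$. Let $F$ be the event that every $t$-set disjoint from $I$ is a stopping set.

A nonzero dual word has at least $t$ ones and $t$ zeros outside $I$, so it resolves one of these sets. Thus $F$ occurs only for the zero matrix, and $\Pr(E_I\mid F)=1$. With $M\ge1$ rows, however, $\Pr(E_I)=q^M<1$.

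The conclusion drawn from the Local Lemma can also be false. Before the rank is restored, the proof in [1] concludes that whenever $e\,q^MD\le1$, some $M$ dual words leave no stopping set of size at most $t$.

**Example 4.2.** For $t=1$ we have $D=1$ and $q=1/2$, so this statement allows $M=2$. Take a Hamming code with $r\ge3$, whose coordinates are the nonzero vectors of $\mathbb F_2^r$ and whose dual words are the linear functionals. Any two functionals vanish at a common nonzero vector. That coordinate is a stopping set of size one.

Example 4.2 does not contradict (1), whose $r-t$ extra rows absorb the error. Corollary 3.4(a) shows that they always do so for $\ell\le6$.

### B. The Remaining Range

The restriction $\ell\le6$ is a real limit of random sampling.

**Proposition 4.1.** *Fix $\ell\ge7$, and let $m$ be the least integer satisfying (1) for $\mathcal B_s$. With probability tending to one as $s\to\infty$, a random matrix with $m$ rows has at least $n^{1/10}$ stopping sets of size $t$.*

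The proof is in Appendix B. Here $m=O(\ln n)$, and deleting rows never removes a stopping set. A typical random matrix with at most $m$ rows therefore has far too many stopping sets to be corrected one at a time. The proposition leaves open whether some exceptional matrix attains (1), so it is not a counterexample.

## V. Conclusions

Linearity of expectation proves the high-probability bound of [1] in full. It proves the existence bound under each condition of Corollary 3.4, and the weaker bound (4) for all codes. The existence bound remains unproved when (2) fails for $g=0$, which requires

$$
\ell\ge7,\qquad n>t2^t-4t^2,\qquad r<t+(2^t/t)\ln n .
$$

We suspect that it is false for some codes in this range, but we have no proof.

## Appendix A: Proof of Corollary 3.4

Recall that $n\ge d\ge2t+1$.

*Inequality (4) and case (c).* Since $D_j\ge\binom{n-1}{j-1}\ge\binom nj/n$, we have $N\le nD$. So (2) holds whenever $r-t+g\ge(\ln n)/\lambda$. Taking the least such $g\ge0$ and the least $m$ satisfying (1) proves (4). Because $\lambda\ge t2^{-t}$, condition (c) allows $g=0$.

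*A sharper comparison.* For the other two cases we show that

$$
N\le(2+n/t^2)\,D. \tag{5}
$$

For $1\le j\le t$, Bernoulli's inequality gives

$$
\frac{\binom nj}{\binom{n-j}j}\ge\left(1+\frac j{n-j}\right)^j\ge1+\frac{j^2}{n-j},
\qquad\text{so}\qquad
\binom nj\le\frac{j^2+n-j}{j^2}\,D_j .
$$

In particular, $\binom nt\le(1+n/t^2)D$. For $2\le j\le t$, the same estimate gives

$$
\binom n{j-1}=\frac{j}{n-j+1}\binom nj\le\frac{j^2+n-j}{j(n-j+1)}\,D_j\le D_j,
$$

because the denominator exceeds the numerator by $(j-1)(n-2j)\ge0$. Summing these bounds proves (5). It now suffices to check that $(2+n/t^2)\,q^{r-t}\le c$.

*Case (b).* From $\lambda\le p/q$ we obtain $c\ge1/\lambda-1\ge2^t/t-2$. Under (b), this is at least $2+n/t^2$. Also $q^{r-t}\le1$, since $r\ge d-1\ge2t$ by the Singleton bound.

*Case (a), $t\le2$.* As $d\ge3$, a parity-check matrix with $r$ rows has distinct nonzero columns, so $\rho_\ell(\mathcal C)=r$. The estimate $M\ge r$ in the proof of Theorem 3.3 does not use (2). Applied with $g=0$, it gives $m\ge r$.

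*Case (a), $t=3,4,5$.* Here $q=5/8,\ 3/4,\ 27/32$, respectively. In each case $q^t<1/2$ and $\lambda<1/2$, so $c\ge2$.

Since $r\ge2t$, we have $q^{r-t}\le1/2$. The sphere-packing bound gives $2^r\ge\binom nt\ge(n/t)^t$, so also

$$
q^{r-t}\le2^{-(r-t)/t}\le 2t/n .
$$

Therefore $(2+n/t^2)\,q^{r-t}\le1+2/t<2\le c$. ∎

## Appendix B: Proof of Proposition 4.1

We use the second moment method [8]. Implied constants depend only on $t\ge6$. Let $Y$ be the number of stopping sets of size $t$.

*The mean.* We have $q\ge29/32$ and $t\lambda\le t^2/(2^t-t)\le18/29<0.896\ln2$. Since $D=O(n^{t-1})$ and $r\le t\log_2(n+1)$,

$$
\lambda m\le\ln D+\lambda r+O(1)\le(t-0.104)\ln n+O(1).
$$

Hence $\mathbb EY=\binom ntq^m=\Omega(n^{0.104})$. Since $\lambda\ge t2^{-t}$, we also have $m\le2^t\ln n+O(1)$.

*The variance.* Consider two distinct $t$-sets with $j$ common elements, and put $i=t-j\ge1$. Their union has $t+i<d$ elements, so each row is uniform on it.

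A row resolves both sets if its only 1 in the union lies in the intersection, or if it has one 1 in each difference and none in the intersection. This has probability $\pi_j=(j+i^2)2^{-t-i}$. Both sets are therefore stopping sets with probability

$$
(1-2p+\pi_j)^m=(q^2+\pi_j-p^2)^m .
$$

For $j=0$ this equals $q^{2m}$. For $j\ge1$ it is at most

$$
q^{2m}e^{m\pi_j/q^2}=O\!\left(q^{2m}n^{\,j\theta_j/q^2}\right),
\qquad \theta_j=(1+i^2/j)\,2^{-i}.
$$

As $i+j\ge6$, the cases $i=1,2,3,4$ give $\theta_j\le 3/5,\ 1/2,\ 1/2,\ 9/16$, respectively. For $i\ge5$ we have $\theta_j\le(1+i^2)2^{-i}\le13/16$. Since $q^2\ge841/1024$, it follows in all cases that $\theta_j/q^2\le832/841$.

Pairs with $j$ common elements form a fraction $O(n^{-j})$ of all pairs. Consequently,

$$
\frac{\operatorname{Var}Y}{(\mathbb EY)^2}\le\frac1{\mathbb EY}+\sum_{j=1}^{t-1}O\!\left(n^{-9j/841}\right)\longrightarrow0 .
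$$

By Chebyshev's inequality, $Y\ge\tfrac12\mathbb EY$ with probability tending to one, and $\tfrac12\mathbb EY\ge n^{1/10}$ for large $n$. ∎
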